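\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RatCurves}{RatCurves}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\bP}{\mathbb P}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sU}{\mathcal U}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assnot}[thm]{Assumption / Notation}
\numberwithin{equation}{thm}

\title{Del Pezzo foliations of rank at least three}
\author{Claude}
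\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We classify complex projective manifolds $X$ that carry a del Pezzo
  foliation of rank $r\geq 3$, with no hypothesis on the singularities
  of the foliation. Apart from one series of projective bundles over
  $\bP_1$, the manifold $X$ is a projective space or a quadric, or it
  has an almost holomorphic fibration by such varieties to which the
  foliation is tangent. Every projective manifold occurs as the base.

  If $\rho(X)=1$, integrability is not needed: only projective spaces
  and quadrics have a proper saturated subsheaf of rank $r\geq 3$ and
  degree at least $r-1$ in their tangent bundle. The proofs apply
  adjunction theory to the space of lines through a general point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A foliation $\sF\subsetneq T_X$ of rank $r$ on a complex projective
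manifold is called \emph{Fano} if $-K_\sF=c_1(\sF)$ is ample. Its
\emph{index} is the largest integer that divides $-K_\sF$ in
$\Pic(X)$. By a theorem of Araujo, Druel and Kov\'acs \cite{ADK08},
the index is at most $r$, and equality forces $X\cong\bP_n$. Araujo
and Druel \cite{AD13} posed the problem of classifying the next case,
the Fano foliations of index $r-1$, which they named \emph{del Pezzo
  foliations}. This paper treats the problem for $r\geq 3$, first for
foliations and then for subsheaves that need not be integrable.

\subsection{Del Pezzo foliations with arbitrary singularities}

The basic examples live on projective spaces and on smooth quadrics
$Q_n\subset\bP_{n+1}$, and there they are completely known. A del
Pezzo foliation on $\bP_n$ is either given by a map
$\bP_n\dashrightarrow\bP(1^{n-r},2)$ defined by $n-r$ linear forms and
one quadratic form, or it is the linear pull-back of the foliation
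defined by a vector field on $\bP_{n-r+1}$, see
\cite[Thm.~6.2]{LPT13}. On $Q_n$, it is induced by a linear projection
to $\bP_{n-r}$, see \cite[Prop.~3.18]{AD16}.

On other manifolds, a classification was available in codimension one
\cite{LPT13, AD14}, and otherwise under hypotheses on the
singularities. Araujo and Druel \cite[Thm.~1.3]{AD13},
\cite[Thm.~1.3]{AD16} settled the case where $r\geq3$ and $\sF$ is
both log canonical and locally free along a general leaf. Figueredo
\cite{Fig22} classified the del Pezzo foliations of rank $r\geq3$ with
log canonical singularities. We remove these hypotheses.

\begin{thm}[\protect{cf.~Section~\ref{sec:classification}}]\label{thm:main}
  Let $\sF$ be a del Pezzo foliation of rank $r\geq3$ on a projective
  manifold $X$ of dimension $n$, and write $-K_\sF\sim(r-1)L$. Then
  one of the following holds.
  \begin{enumerate}
  \item $X\cong\bP_n$ or $X\cong Q_n$.
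  \item $r=3$ and $X\cong\bP_{\bP_1}\bigl(\sO(1)^{\oplus2}\oplus
    \sO(a)^{\oplus(n-2)}\bigr)$ for some $a\geq1$. The foliation is
    defined by the composition of projections
    $$
    X\dashrightarrow\bP_{\bP_1}\bigl(\sO(a)^{\oplus(n-2)}\bigr)
    =\bP_1\times\bP_{n-3}\to\bP_{n-3}.
    $$
  \item There is an almost holomorphic map $\varphi:X\dashrightarrow
    B$ with $\dim B>0$ whose general fiber, polarized by $L$, is
    $(\bP_k,\sO(1))$ or $(Q_k,\sO(1))$ with $k>r$. The foliation is
    tangent to the fibers and restricts to a del Pezzo foliation on
    the general fiber. Its general log leaf is not log canonical.
  \end{enumerate}
\end{thm}

The third case is excluded by the hypotheses of the earlier results.
We make no assertion about the special fibers of $\varphi$. The base
is arbitrary: for every $r\geq3$, both types of fiber occur over every
projective manifold ---see Proposition~\ref{prop:examples}.

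Log canonicity is used in \cite{AD13, AD16} to produce a subvariety
common to all leaves, and hence large families of rational curves
through one point. In general no such subvariety exists. We work
instead with lines that are \emph{not} tangent to $\sF$. The leaves
that meet such a line sweep out a variety of dimension $r+1$, which
turns out to be the image of a variety of minimal degree. Its lines
yield linear spaces or quadrics that cover the smooth space $H_x$ of
lines through a general point $x\in X$. When $r\geq3$, any two of
these subvarieties meet, and adjunction theory on $H_x$ then
determines $H_x$, cf.~Theorem~\ref{thm:VMRT}. The idea of testing a
positive subsheaf of $T_X$ on minimal rational curves comes from
\cite{Hwa98, AW01, Ara06}, and was applied to foliations in
\cite{AD13}.

\subsection{Subsheaves of large degree in the tangent bundle}

If $\rho(X)=1$, only the first case of Theorem~\ref{thm:main} is
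possible. Together with the lists recalled above, this determines all
del Pezzo foliations of rank at least three on such manifolds. The
conclusion about $X$ holds for arbitrary subsheaves.

\begin{thm}[\protect{cf.~Section~\ref{sec:distributions}}]\label{thm:subsheaf}
  Let $X$ be a projective manifold of dimension $n$ with $\rho(X)=1$,
  and let $L$ be an ample line bundle. Let $\sF\subsetneq T_X$ be a
  saturated subsheaf of rank $r\geq3$ with $c_1(\sF)\equiv\iota L$ and
  $\iota\geq r-1$. Then $X\cong\bP_n$ or $X\cong Q_n$.
\end{thm}

The case $\iota\geq r$ is due to \cite{ADK08}, and subsheaves of
corank one are studied in \cite{ACM18}. Both theorems fail for $r=2$,
because Grassmannians of lines carry del Pezzo foliations of rank two,
\cite[Sect.~4]{AD13}. The rank two case is not treated here.

\section{Notation and standard facts}

We work over the complex numbers. For a vector bundle $\sE$, we write
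$\bP(\sE)$ for the space of one-dimensional quotients. For a subspace
$V$ of a tangent space, $\bP V$ is the space of directions in $V$.
Pull-backs of a line bundle $L$ are again denoted by $L$. A
\emph{foliation} is a saturated subsheaf of $T_X$ that is closed under
the Lie bracket. Its singular set, where it fails to be a subbundle,
has codimension at least two.

\subsection{Adjunction theory}

We will use three classification results.

\begin{fact}[\protect{\cite{KO73}, \cite[Thm.~1.1]{ADK08}, see also
    \cite[Sect.~2]{AD13}}]\label{fact:KO}
  Let $L$ be an ample line bundle on a projective manifold $X$ of
  dimension $n$. If $-K_X\sim(n+1)L$ or $-K_X\sim nL$, then $(X,L)$ is
  $(\bP_n,\sO(1))$ or $(Q_n,\sO(1))$, respectively. If $\wedge^sT_X$
  contains $L^{\otimes\iota}$, where $0<s<n$ and $\iota\geq s$, then
  $X\cong\bP_n$.
\end{fact}

\begin{fact}[\protect{\cite{Fuj87, Ion86}}]\label{fact:Fujita}
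  Let $A$ be an ample line bundle on a projective manifold $H$ of
  dimension $p\geq3$. If $K_H+(p-1)A$ is not nef, then $(H,A)$ is
  $(\bP_p,\sO(1))$, $(Q_p,\sO(1))$, or $(\bP(\sE),\sO(1))$ for an
  ample vector bundle $\sE$ on a smooth curve.
\end{fact}

\begin{fact}[\protect{\cite[Prop.~1.3]{Hor10}, \cite{And13}}]\label{fact:Hoering}
  Let $L$ be a nef and big line bundle on a projective manifold
  $\hat S$ of dimension $m\geq3$. If $K_{\hat S}+(m-1)L$ is not
  pseudo-effective, then $(\hat S,L)$ is birationally equivalent to
  $\bP_m$, to a normal quadric, to a cone over the Veronese surface,
  or to a $\bP_{m-1}$-bundle over a smooth curve, each equipped with a
  tautological bundle $\sO(1)$. Birational equivalence means that the
  line bundles agree on a common resolution.
\end{fact}

The varieties of minimal degree are the linear spaces, the quadrics,
the possibly singular rational normal scrolls, and the Veronese
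surface together with its cones, \cite{EH87}. They are normal and have
rational curve sections. The singular ones are cones, and those of
dimension at least three are covered by lines.

\begin{cor}\label{cor:mindeg}
  Let $L$ be an ample line bundle on a normal projective variety $S$
  of dimension $m\geq3$, and let $\hat S\to S$ be a resolution. If
  $q(\hat S)=0$ and $K_{\hat S}+(m-1)L$ is not pseudo-effective, then
  $L$ embeds $S$ as a variety of minimal degree.
\end{cor}

\begin{proof}
  Birational equivalence preserves the section ring, and the section
  ring determines $(S,L)$. This settles the first three cases of
  Fact~\ref{fact:Hoering}. In the last case the curve is rational, and
  the bundle is $\bP(\bigoplus\sO_{\bP_1}(a_i))$ with all $a_i\geq0$.
  The section ring is then the coordinate ring of a rational normal
  scroll.
\end{proof}

\subsection{Minimal rational curves}

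Let $X$ be a projective manifold of dimension $n$, and let $\sK$ be a
dominating irreducible component of $\RatCurves^n(X)$ of minimal
degree with respect to an ample line bundle. Let $\sU\to\sK$ be the
universal family, and let $H_x$ be the fiber of the evaluation map
$\sU\to X$ over $x$. For a member $\ell$ of $\sK$, set
$p:=-K_X\cdot\ell-2$.

\begin{fact}[\protect{\cite[II.3, IV.2]{Kol96}, \cite{Keb02},
    \cite{HM04}}]\label{fact:mrc}
  The general member of $\sK$ avoids any given closed set of
  codimension two. It is \emph{standard}, that is, its normalization
  $f:\bP_1\to X$ satisfies
  $$
  f^*T_X\cong\sO(2)\oplus\sO(1)^{\oplus p}\oplus\sO^{\oplus(n-1-p)}.
  $$
  For general $x$, all members through $x$ are free, and $H_x$ is
  smooth and projective of pure dimension $p$. The tangent map
  $\tau:H_x\to\bP T_xX$ is a finite morphism, birational onto its
  image $\sC_x$.
\end{fact}

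The linear spans of the varieties $\sC_x$ define a saturated subsheaf
$\sD\subset T_X$.

\begin{fact}\label{fact:span}
  Assume that $\rho(X)=1$, and let $x$ be a general point.
  \begin{enumerate}
  \item If the Pl\"ucker vectors of the lines tangent to $\sC_x$ at
    smooth points span $\wedge^2\sD_x$, then $\sD$ is integrable. If
    $\sD$ is integrable, then $\sD=T_X$. See \cite{HM98} and
    \cite[Sect.~2]{Hwa01}.
  \item If all components of $\sC_x$ are linear, then they are
    pairwise disjoint, \cite[Prop.~2.2]{Hwa07}.
  \end{enumerate}
\end{fact}

\begin{cor}\label{cor:span}
  Assume that $\rho(X)=1$. If, for general $x$, a component of $\sC_x$
  equals $\bP\sD_x$ or is a non-linear hypersurface in $\bP\sD_x$,
  then $\sD=T_X$.
\end{cor}

\begin{proof}
  We check that the tangent lines span $\wedge^2\sD_x$. Only the case
  of a hypersurface needs an argument. Suppose that
  $0\ne\omega\in\wedge^2\sD_x^*$ vanishes on all its tangent lines.
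  The contraction of $\omega$ with the Euler field restricts to zero
  on the affine cone over the hypersurface. Taking the exterior
  derivative, we see that $\omega$ vanishes on each tangent hyperplane
  $\{\alpha=0\}$, so that $\alpha\wedge\omega=0$. The linear forms
  with this property span a space of dimension at most two. The dual
  variety is therefore a point or a line. By biduality the
  hypersurface is linear, a contradiction.
\end{proof}

\section{The leaves of a del Pezzo foliation}\label{sec:leaves}

The following setup is used until the end of the proof of
Theorem~\ref{thm:main}.

\begin{assnot}\label{ass:setup}
  Let $\sF$ be a del Pezzo foliation of rank $r\geq3$ on a projective
  manifold $X\not\cong\bP_n$ of dimension $n$, and write
  $-K_\sF\sim(r-1)L$. By \cite[Thm.~1.1]{AD13}, the general leaf is
  algebraic and its closure is rationally connected.

  Let $W$ be the normalization of the subvariety of $\Chow(X)$ whose
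  general point is the closure of a leaf. Let $\pi:U\to W$ be the
  normalized universal family, with its birational evaluation map
  $e:U\to X$. A general fiber $F$ of $\pi$ is the normalization of the
  closure of a leaf.
\end{assnot}

\subsection{The general log leaf}

On the smooth locus of $F$, the map $e^*\det\sF\to e^*\wedge^rT_X$
factors through $\wedge^rT_F$, see \cite[Sect.~3]{AD13}. The zeros of
the map $e^*\det\sF\to\wedge^rT_F$ form an effective Weil divisor
$\Delta$ with
$$
K_F+\Delta\sim-(r-1)L.
$$
The pair $(F,\Delta)$ is called the \emph{general log leaf}.

\begin{fact}[\protect{\cite[Prop.~5.3]{AD13},
    \cite[Prop.~1.5]{AD16}}]\label{fact:common}
  If the general log leaf is log canonical, then there is a non-empty
  irreducible closed set $T\subset X$ which, for every general leaf,
  is the image of a log canonical center of $(F,\Delta)$.
\end{fact}

The next two statements are known, see \cite[Sect.~2]{AD17},
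\cite[Thm.~2.15]{AD16} and \cite{Ara18}. We include proofs of the
versions that we need.

\begin{lem}\label{lem:boundary}
  We have $\Supp\Delta=F\cap\Exc(e)$, and this set is not empty.
\end{lem}

\begin{proof}
  At a point of $F\setminus\Exc(e)$, the variety $U$ is smooth, and so
  is $\pi$, by generic smoothness. Such a point does not lie on
  $\Delta$.

  Since $X$ is smooth, $\Exc(e)$ has pure codimension one. A component
  $\Gamma$ of $F\cap\Exc(e)$ is thus a divisor in $F$. Each point of
  $e(\Gamma)$ lies in the closures of infinitely many leaves, so it is
  a singular point of $\sF$. Hence the coefficients of a local
  generator of $\det\sF\subset\wedge^rT_X$ belong to the ideal of
  $e(\Gamma)$. Let $\mu$ be the order along $\Gamma$ of the pull-back
  of this ideal. The map $e|_F$ is finite, so $e|_\Gamma$ is
  generically immersive, and $\wedge^rd(e|_F)$ vanishes along $\Gamma$
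  to order exactly $\mu-1$. The generator vanishes to order at least
  $\mu$. It follows that $\Gamma\subset\Supp\Delta$.

  If $\Delta=0$, then $F$ is smooth and the closures of general leaves
  are disjoint. This contradicts Fact~\ref{fact:common}.
\end{proof}

\begin{prop}\label{prop:leaves}
  The bundle $L$ embeds $F$ as a variety of minimal degree, and one of
  the following holds.
  \begin{enumerate}
  \item[(a)] $F$ is a linear space or a quadric, and $\Delta$ is an
    ample Cartier divisor.
  \item[(b)] $F$ is a cone of degree at least three, and $\Delta$
    contains its vertex.
  \item[(c)] $r=3$ and $F=\bP_{\bP_1}(\sO(1)^{\oplus2}\oplus\sO(a))$
    with $a\geq1$. The divisor $\Delta$ is a smooth quadric surface
    which meets each plane of the ruling in a line.
  \end{enumerate}
\end{prop}

\begin{proof}
  On a resolution $\hat F$, we have $(K_{\hat F}+(r-1)L)\cdot
  L^{r-1}=-\deg\Delta<0$. Corollary~\ref{cor:mindeg} therefore
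  applies. The curve sections of $F$ are rational, so adjunction gives
  $\deg\Delta=2$. If $\deg F\leq2$, we are in case (a).

  Suppose that $d:=\deg F\geq3$ and that $F$ is a cone. If a point $v$
  of the vertex were not on $\Delta$, projection from $v$ would map
  each component of $\Delta$ finitely onto a variety of degree $d$.
  This would give $\deg\Delta\geq3$. We are thus in case (b).

  Otherwise $F=\bP_{\bP_1}(\bigoplus\sO(a_i))$, with $1\leq
  a_1\leq\dots\leq a_r$ and $\sum a_i=d$. If $P$ is a fiber, then
  $\Delta\in|L-(d-2)P|$, so $a_r\geq d-2$. This means
  $a_1+\dots+a_{r-1}\leq2$, whence $r=3$ and $a_1=a_2=1$. A non-zero
  map $\sO(a_3)\to\bigoplus\sO(a_i)$ is a split inclusion with
  quotient $\sO(1)^{\oplus2}$, and we obtain (c).
\end{proof}

\subsection{A family of lines that is not tangent to the foliation}
\label{sec:family}

We single out an irreducible covering family of lines in $F$.
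\begin{itemize}
\item If $F$ is a linear space or a smooth quadric, take all lines.
\item If $F$ is singular, take the lines that join a point of the
  vertex to a smooth point.
\item In case (c), take the lines in the planes of the ruling.
\end{itemize}
Each of these lines meets $\Delta$. In cases (a) and (b), two general
points of $F$ are joined by a chain of them. As the leaf varies, their
images form an irreducible family of rational curves of $L$-degree one
that dominates $X$.

\begin{notation}
  Fix an irreducible component $\sK\subset\RatCurves^n(X)$ that
  contains this family. Its members have $L$-degree one, so $\sK$ is
  proper and of minimal degree.
\end{notation}

\begin{lem}\label{lem:splitting}
  The general member $\ell$ of $\sK$ is not tangent to $\sF$. Its
  normalization $f$ satisfies
  \begin{equation}\label{eq:splitting}
    f^*\sF\cong\sO(1)^{\oplus(r-1)}\oplus\sO.
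  \end{equation}
\end{lem}

\begin{proof}
  The set $I:=e(\Exc(e))$ has codimension at least two, so $\ell$
  avoids it. Let $D_W$ be a general very ample divisor on $W$, and set
  $D:=e_*\pi^*D_W$. The fibers of $e$ over $I$ have positive dimension
  and map finitely to $W$. They meet $\pi^*D_W$, which has no
  exceptional component. Thus $I\subset D$.

  The image of a general one of the lines chosen above is not
  contained in $D$, but it meets $I$ by Lemma~\ref{lem:boundary}.
  Consequently $D\cdot\ell>0$. The map $X\setminus I\to W$ is then not
  constant on $\ell$, which proves the first claim.

  The curve $\ell$ is standard and avoids the singular set of $\sF$.
  Hence $f^*\sF$ is a subbundle of $f^*T_X$, of rank $r$ and degree
  $r-1$, which does not contain $T_{\bP_1}=\sO(2)$. Its summands have
  degree at most one, and \eqref{eq:splitting} follows.
\end{proof}

\section{The space of lines through a general point}\label{sec:VMRT}

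\subsection{Setup and statement}

We keep Assumption~\ref{ass:setup} and the family $\sK$. For a general
point $x\in X$, set $A:=\tau^*\sO(1)$. This is an ample line bundle on
$H_x$.

\begin{thm}\label{thm:VMRT}
  For general $x\in X$, the space $H_x$ is irreducible of dimension
  $p\geq2$. The map $\tau$ embeds it either as a linear space, or as a
  smooth quadric hypersurface in a linear space.
\end{thm}

\begin{notation}\label{not:Z}
  From now on, $F$ is the normalized closure of the leaf through $x$,
  and we view $x$ as a smooth point of $F$. Set
  $$
  \Lambda:=\bP\sF_x\cong\bP_{r-1}.
  $$
  Let $Z_x\subset H_x$ be the set of those points that come from lines
  in $F$ through $x$. Since $L$ is very ample on $F$, such a line is
  determined by its direction at $x$. Hence $\tau$ maps $Z_x$
  injectively to $\Lambda$. If $F$ is not a linear space, then $\dim
  Z_x\leq r-2$.
\end{notation}

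The theorem will be deduced from the following proposition.

\begin{prop}\label{prop:G}
  One of the statements below holds for all pairs $(x,h)$ in a dense
  open subset of $\sU$, where $h\in H_x$. In each statement,
  $\Pi\cong\bP_r$ is the span of $\Lambda$ and $\tau(h)$, and
  $G\subset H_x$ is a subvariety through $h$ on which $\tau$ is an
  embedding.
  \begin{enumerate}
  \item[(I)] There is a $G$ with $\tau(G)=\Pi$ and $\emptyset\ne
    Z_x\subset G$.
  \item[(II)] There is a $G$ such that $\tau(G)$ is a hyperplane in
    $\Pi$ and $G\cap\tau^{-1}(\Lambda)\subset Z_x$.
  \item[(III)] There is a $G$ such that $\tau(G)$ is an irreducible
    quadric in $\Pi$ and $G\cap\tau^{-1}(\Lambda)\subset Z_x$.
    Moreover, $F$ is not a linear space.
  \end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref*{prop:G}}

The degree of $G$ is bounded, so each of the three statements is a
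constructible condition on the irreducible variety $\sU$. It therefore
suffices to start with a general pair $(x,h)$ and to find arbitrarily
close pairs that satisfy one of them. Let $\ell$ be the curve given by
$h$, and $f:\bP_1\to X$ its normalization.

\subsubsection*{Step 1: The union of the leaves that meet $\ell$}

For general $t\in\bP_1$, let $F_t\subset X$ be the closure of the leaf
through $f(t)$. Let $S'\subset\bP_1\times X$ be the closure of the
union of the sets $\{t\}\times F_t$. It is irreducible of dimension
$r+1$. Since $\ell$ is not tangent to $\sF$, the map $S'\to X$ is
generically finite onto its image.

The foliation is regular along $\ell$. If $s$ is a local holomorphic
submersion that defines $\sF$, then the equation $s(y)=s(f(t))$
defines a germ of a submanifold of $\bP_1\times X$. These germs glue
to a germ $\Sigma$ of an $(r+1)$-dimensional submanifold along the
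graph of $f$. The normal bundle of the graph in $\Sigma$ is $f^*\sF$.
By construction $\Sigma\subset S'$. Being a smooth analytic branch of
$S'$, the germ $\Sigma$ lifts to an open subset of the normalization.

Choose a resolution $\hat S$ of this normalization which is an
isomorphism over the smooth locus. The projection $t:\hat S\to\bP_1$
then has a section $\hat\ell$ with normal bundle $f^*\sF$. By
\eqref{eq:splitting}, the curve $\hat\ell$ is standard, and
$$
(K_{\hat S}+rL)\cdot\hat\ell=-(r+1)+r<0.
$$
Its deformations dominate $\hat S$, so $K_{\hat S}+rL$ is not
pseudo-effective. The general fiber of $t$ is rationally connected,
so $q(\hat S)=0$. Let
$$
\hat S\to S\to X
$$
be the Stein factorization. The first map is birational and $L$ is
ample on $S$. By Corollary~\ref{cor:mindeg}, $L$ embeds $S$ as a
variety of minimal degree.

\subsubsection*{Step 2: Construction of $G$}

Let $\hat x\in\hat\ell$ be the marked point. Replacing $(\hat\ell,\hat
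x)$ by a small general deformation in $\hat S$, and $(x,h)$ by its
image, we may assume that $\hat x$ is a general point of $\hat S$.
Near $\hat x$, the map $\hat S\to S$ is then an isomorphism and $S\to
X$ is an immersion. This identifies $\bP T_{\hat x}S$ with $\Pi$ and
the hyperplane $\{dt=0\}$ with $\Lambda$.

Let $F_0\subset S$ be the image of the $t$-fiber through $\hat x$. It
maps finitely and birationally to the closure of the leaf through
$x$. Its normalization is therefore $F$.

The deformations of $\hat\ell$ that fix $\hat x$ map to lines in $S$.
As $\hat\ell$ is standard of anticanonical degree $r+1$, their
directions at $\hat x$ fill a set of dimension $r-1$. Consider the
closed subset of $\Pi$ formed by the directions of all lines in $S$
through $\hat x$, and let $G'$ be an irreducible component that
contains the directions of the small deformations of $\hat\ell$. Then
$\dim G'\geq r-1$.

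Every line in $S$ maps birationally onto a curve of $L$-degree one in
$X$. The lines parametrized by $G'$ thus give a connected family of
rational curves through $x$ that includes $\ell$. They are free
because $x$ is general. We obtain a morphism $G'\to H_x$ which is a
section of $\tau$. Let $G$ be its image.

\subsubsection*{Step 3: The case where $S$ is linear}

Here $G'=\Pi$. The variety $F$ is covered by lines, and each line of
$F$ through $x$ maps to a line of $F_0\subset S$ through $\hat x$.
This shows (I).

\subsubsection*{Step 4: The case where $S$ is not linear}

The second fundamental form of $S$ at the general point $\hat x$ is
not zero, and it vanishes on the direction of every line. Hence $G'$
is a hyperplane or an irreducible quadric in $\Pi$.

Let $\lambda\subset S$ be a line with direction in $G'\cap\Lambda$.
View $t$ as a rational map $S\dashrightarrow\bP_1$, which is regular
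at $\hat x$. It has degree one on the general line of $G'$, since the
deformations of $\hat\ell$ are sections. The degree can only drop
under specialization, so $t|_\lambda$ has degree at most one. Its
derivative at $\hat x$ vanishes, and so $t|_\lambda$ is constant.
Thus $\lambda\subset F_0$, and $\lambda$ lifts to a line in $F$
through $x$. We have shown that $G\cap\tau^{-1}(\Lambda)\subset Z_x$.
If $G'$ is a hyperplane, this gives (II).

Suppose that $G'$ is an irreducible quadric. The second fundamental
form then contains a quadratic form of rank at least three. This
cannot happen for a scroll, where all these forms vanish on the
hyperplane tangent to the ruling. Nor can it happen for a cone over a
surface. Therefore $S$ is a quadric of rank at least five. Such a
quadric contains no linear space as a divisor, so $\deg F=\deg F_0>1$.
This gives (III). \qed

\subsection{Proof of Theorem~\ref*{thm:VMRT}}

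Fix a general point $x$. The same case of Proposition~\ref{prop:G}
holds at the general point $h$ of every component of $H_x$. We write
$G_h$ for a subvariety that it provides. Note that $p\geq\dim G_h\geq
r-1\geq2$.

\subsubsection*{Step 1: Any two of the $G_h$ meet}

In case (I), they all contain $Z_x$. In cases (II) and (III), the sets
$\tau(G_h)\cap\Lambda$ and $\tau(G_{h'})\cap\Lambda$ are hypersurfaces
in $\Lambda\cong\bP_{r-1}$. Since $r\geq3$, they have a common point.
Its preimages in $G_h$ and $G_{h'}$ both lie in $Z_x$, where $\tau$ is
injective, and so they coincide.

In particular, $H_x$ is connected. Being smooth, it is irreducible. We
abbreviate $H:=H_x$. If $H=G_h$, the theorem is proved. From now on we
assume that $p>\dim G_h$, so that $p\geq3$.

\subsubsection*{Step 2: The divisor $K_H+(p-1)A$ is not nef}

By a \emph{line in $H$} we mean a curve that $\tau$ maps
isomorphically onto a line. Let $R\subset H\times Z_x$ be the
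constructible set of pairs of distinct points that lie on a line in
$H$. We claim that its fiber $R_h$ over a general point $h$ is not
empty, and that
$$
\dim R_h\geq\dim Z_x-1.
$$
In case (I), we have $R_h=Z_x$. In the other cases, each line of $G_h$
through $h$ meets $\tau^{-1}(\Lambda)$, hence $Z_x$, and different
lines do so in different points. In case (II), these lines form a
family of dimension $r-2$, while $\dim Z_x\leq r-1$. In case (III),
they form a non-empty family of dimension at least $r-3$, while $\dim
Z_x\leq r-2$. The claim follows.

Thus $R$ has a component of dimension at least $p+\dim Z_x-1$ that
dominates $H$. Let $(h,z)$ be a general point of this component. The
fiber over $z$ has dimension at least $p-1$ at $(h,z)$. There is
consequently an irreducible family of lines through $z$ whose locus
has dimension at least $p-1$ and contains $h$ in its closure. Since
$h$ is general, the general member $\lambda$ of this family is free.

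The deformations of a free rational curve $\lambda$ that fix a point
sweep out a set of dimension at most $-K_H\cdot\lambda-1$. Hence
$-K_H\cdot\lambda\geq p$. As $A\cdot\lambda=1$, we obtain
$(K_H+(p-1)A)\cdot\lambda<0$.

\subsubsection*{Step 3: End of proof}

We apply Fact~\ref{fact:Fujita}. Suppose that $(H,A)=(\bP(\sE),
\sO(1))$ for an ample bundle $\sE$ on a curve $C$. If the general
$G_h$ were contained in a fiber, two of them would be disjoint, which
contradicts Step~1. So $G_h$ dominates $C$ for a dense set of points
$h$.

Among linear spaces and irreducible quadrics of dimension at least
two, only $\bP_1\times\bP_1$ has a non-constant morphism to a curve.
We are therefore in case (III), with $r=3$ and $\dim Z_x\leq1$. One of
the two lines of $G_h$ through $h$ dominates $C$, and it meets $Z_x$.
Then $C\cong\bP_1$ and $\sE=\bigoplus\sO(a_i)$ with $a_i\geq1$. Lines
that dominate $C$ correspond to quotients $\sE\to\sO(1)$. They can
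dominate $H$ only if all $a_i=1$, that is, if
$H=\bP_1\times\bP_{p-1}$. The lines in question are then the fibers of
the second projection. Hence $Z_x$ dominates $\bP_{p-1}$, which is
impossible for $p\geq3$.

It follows that $(H,A)$ is $(\bP_p,\sO(1))$ or $(Q_p,\sO(1))$. The map
$\tau$ is given by a base point free subsystem of $|A|$. On $\bP_p$
this must be the complete system. On $Q_p$, a proper subsystem would
give a double cover of $\bP_p$, which is excluded because $\tau$ is
birational. This proves the theorem. \qed

\section{Manifolds that carry a del Pezzo foliation}
\label{sec:classification}

\subsection{The rational quotient}

We keep Assumption~\ref{ass:setup}. Let $\varphi:X\dashrightarrow B$
be the quotient associated with the proper family $\sK$,
\cite[IV.4.16]{Kol96}. It is almost holomorphic: it restricts to a
proper morphism between dense open sets. The fibers of this morphism
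are the equivalence classes for the relation of being joined by a
chain of members of $\sK$.

\begin{prop}\label{prop:fiber}
  The general fiber $X_b$ of $\varphi$, polarized by $L$, is
  $(\bP_{p+1},\sO(1))$ if $\sC_x$ is linear, and $(Q_{p+2},\sO(1))$ if
  $\sC_x$ is a quadric.
\end{prop}

\begin{proof}
  The fiber $X_b$ is a projective manifold with trivial normal bundle,
  and it contains every member of $\sK$ that meets it. Let $\sK_b$ be
  the family of these members. As $b$ is general, every component of
  $\sK_b$ covers $X_b$. Since $H_x$ is irreducible, so is $\sK_b$. The
  manifold $X_b$ is thus chain connected by one irreducible proper
  family of rational curves, and $\rho(X_b)=1$ by
  \cite[IV.3.13.3]{Kol96}. It is a Fano manifold with
  $-K_{X_b}\sim(p+2)L$.

  By Theorem~\ref{thm:VMRT} and Corollary~\ref{cor:span}, the variety
  $\sC_x$ spans $T_xX_b$. Hence $\dim X_b=p+1$ in the linear case and
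  $\dim X_b=p+2$ in the quadric case. We conclude by
  Fact~\ref{fact:KO}.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:main}}

We may assume that $X\not\cong\bP_n$. If $B$ is a point,
Proposition~\ref{prop:fiber} gives statement (1). Assume therefore that
$\dim B>0$. We follow the cases of Proposition~\ref{prop:leaves}.

\subsubsection*{Cases (a) and (b)}

By the choice of $\sK$ in Section~\ref{sec:family}, two general points
of a general leaf are joined by a chain of members of $\sK$. So $\sF$
is tangent to the fibers of $\varphi$. It induces a foliation of rank
$r$ on $X_b$ whose anticanonical class is $(r-1)L$. This foliation is
different from $T_{X_b}$, because $X_b$ has index at least $\dim X_b$.
It is therefore a del Pezzo foliation. Leaves in different general
fibers have disjoint closures, so Fact~\ref{fact:common} shows that
$(F,\Delta)$ is not log canonical. This is statement (3).

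\subsubsection*{Case (c)}

Here $r=3$, and the pair $(F,\Delta)$ is log canonical with $\Delta$
as its only log canonical center. By Fact~\ref{fact:common}, the
surface $T=e(\Delta)$ does not depend on the general leaf. A general
point of $X$ lies in the image of a plane of the ruling of its leaf.
This image is contained in a fiber of $\varphi$ and contains a curve
of $T$. Thus $T$ dominates $B$ with positive-dimensional fibers, and
$B$ is a rational curve. An almost holomorphic map to a curve is
holomorphic, so we obtain a morphism $\varphi:X\to\bP_1$. Since the
closure of a general leaf contains $T$, the foliation is not tangent
to the fibers.

Let $\sF'\subset\sF$ be the kernel of $d\varphi$. It has rank two.
Along a general member $\ell$ of $\sK$, the map $d\varphi$ gives a
non-zero morphism
$$
f^*\sF\cong\sO(1)^{\oplus2}\oplus\sO\to\sO,
$$
so $f^*\sF'\cong\sO(1)^{\oplus2}$. The subsheaf $\sF'|_{X_b}\subset
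T_{X_b}$ therefore has determinant $L^{\otimes2}$. As $\dim X_b\geq
p+1\geq3$, Fact~\ref{fact:KO} shows that $X_b$ is a projective space.
By Proposition~\ref{prop:fiber}, $L$ restricts to $\sO(1)$ on it.

The equidimensional morphism $\varphi$ is then a $\bP_{n-1}$-bundle,
\cite[Lem.~2.12]{Fuj87}. The del Pezzo foliations on projective
bundles over projective spaces that are not tangent to the fibers are
listed in \cite[Thm.~1.4]{AD13}. The only entry of rank three is the
one described in statement (2). \qed

\subsection{Examples over an arbitrary base}

We show that the third case of Theorem~\ref{thm:main} occurs with both
types of fiber. Vertical foliations on projective bundles over curves
were already considered in \cite{AD13}.

\begin{prop}\label{prop:examples}
  Let $B$ be a projective manifold and $r\geq3$. There exist a
  $\bP_{r+2}$-bundle and a $Q_{2r}$-bundle over $B$, each with a del
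  Pezzo foliation of rank $r$ that is tangent to the fibers.
\end{prop}

\begin{proof}
  Let $M$ be an ample line bundle on $B$. In both constructions,
  $L=\sO(1)$ is ample and has degree one on the lines in the fibers.
  It is thus enough to find a foliation with $-K_\sF\sim(r-1)L$.

  \emph{Projective spaces.} Set $X:=\bP\bigl(M^{\oplus(r+1)}\oplus
  (M^{\otimes r})^{\oplus2}\bigr)$. The summands give fiber
  coordinates
  $$
  u_1,\dots,u_{r-1},v_1,v_2\in H^0(L-M),\qquad w_1,w_2\in H^0(L-rM).
  $$
  The vertical fields $\partial/\partial u_i$ and
  $w_1\,\partial/\partial v_1+w_2\,\partial/\partial v_2$ define a map
  $$
  \sO_X(L-M)^{\oplus(r-1)}\oplus\sO_X((r-1)M)\to T_{X/B}.
  $$
  It is a subbundle inclusion outside the set $\{w_1=w_2=0\}$, which
  has codimension two. The fields commute on the affine cones over the
  fibers. The image is therefore a foliation of rank $r$ with
  determinant $(r-1)L$.

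  \emph{Quadrics.} In $\bP\bigl(M^{\oplus(r+1)}\oplus(M^{\otimes
    r})^{\oplus(r+1)}\bigr)$, take coordinates $u_0,\dots,u_r\in
  H^0(L-M)$ and $w_0,\dots,w_r\in H^0(L-rM)$. Set $X:=\{\sum
  u_iw_i=0\}$. Let $\sF$ be the foliation defined by the map
  $X\dashrightarrow B\times\bP_r$ whose second component is
  $(w_0:\dots:w_r)$. Outside the set $\{w=0\}$, of codimension $r$,
  the sheaf $\sF$ is the kernel of the surjection
  $$
  (w_0,\dots,w_r):\sO_X(L-M)^{\oplus(r+1)}\to\sO_X(2L-(r+1)M).
  $$
  It has rank $r$ and determinant $(r-1)L$.
\end{proof}

\section{Subsheaves that need not be integrable}
\label{sec:distributions}

In this section we prove Theorem~\ref{thm:subsheaf}. Since $T_X$ has a
subsheaf of positive degree, $X$ is uniruled by
\cite[Cor.~8.6]{Miy87}, hence Fano. We may take $L$ to be the ample
generator of $\Pic(X)$, and we regard first Chern classes as integers.

Suppose that $X$ is neither a projective space nor a quadric. By
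Fact~\ref{fact:KO}, every saturated subsheaf of $T_X$ of rank $s>0$,
including $T_X$ itself, has $c_1\leq s-1$. In particular,
$c_1(\sF)=r-1$. Among the proper saturated subsheaves that satisfy
this equality, we choose $\sF$ of maximal rank $r\geq3$. Statements
(2) and (3) of Theorem~\ref{thm:main} both imply $\rho(X)\geq2$, so
$\sF$ is not integrable.

Let $\sK$ be any dominating family of rational curves of minimal
degree, and let $f:\bP_1\to X$ be the normalization of a general
member $\ell$. Then $f^*\sF$ is a subbundle of $f^*T_X$.

\subsubsection*{Case 1: $\ell$ is not tangent to $\sF$}

All summands of $f^*\sF$ have degree at most one, so
$(r-1)L\cdot\ell\leq r$. This gives $L\cdot\ell=1$ and
$f^*\sF\cong\sO(1)^{\oplus(r-1)}\oplus\sO$. In particular,
$\wedge^2f^*\sF$ is ample.

The Lie bracket induces a non-zero $\sO_X$-linear map $\wedge^2\sF\to
T_X/\sF$. Let $\sQ$ be the saturation of its image, and $s$ its rank.
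The sheaf $\sQ$ is locally free along $\ell$, and $\wedge^2f^*\sF\to
f^*\sQ$ is generically surjective. Hence $f^*\sQ$ is ample and
$c_1(\sQ)\geq s$. The preimage of $\sQ$ in $T_X$ is saturated, has
rank $r+s$, and has $c_1\geq r+s-1$. By the maximality of $r$, it is
all of $T_X$.

Thus $\sQ=T_X/\sF$. The ample bundle $f^*\sQ$ receives a non-zero map
from $T_{\bP_1}=\sO(2)$, so its degree is at least $s+1$. We obtain
$c_1(X)\geq(r-1)+(s+1)=n$, a contradiction.

\subsubsection*{Case 2: $\ell$ is tangent to $\sF$}

Now $\sC_x\subset\bP\sF_x$ for general $x$, and so
$\sD\subset\sF\ne T_X$. The bundle $f^*(T_X/\sF)$ is nef, which gives
$c_1(T_X/\sF)\geq0$. If equality held, the determinant of
$(T_X/\sF)^*\subset\Omega^1_X$ would yield a non-zero holomorphic
$(n-r)$-form on the Fano manifold $X$. Therefore $c_1(X)\geq r$, and
$$
\dim\sC_x=-K_X\cdot\ell-2\geq r-2.
$$
So $\sC_x$ has codimension at most one in $\bP\sF_x$. Since $\sD\ne
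T_X$, Corollary~\ref{cor:span} shows that every component of $\sC_x$
is a hyperplane in $\bP\sF_x$. Any two such hyperplanes meet, because
$r\geq3$. By Fact~\ref{fact:span}(2) there is only one of them, and
$\sC_x=\bP\sD_x$. Corollary~\ref{cor:span} now gives $\sD=T_X$. This
contradiction completes the proof of Theorem~\ref{thm:subsheaf}. \qed

\end{document}
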